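# A short proof of effective intrinsic ergodicity for strongly positively recurrent Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rühr and Sarig proved that, for a strongly positively recurrent potential on a countable Markov shift, the distance from an invariant measure to the equilibrium measure is bounded by a constant times the square root of its pressure defect. They also found the sharp constant for small defects, and showed that strong positive recurrence is necessary. We give an elementary proof of these results. It uses no spectral theory, and the only theorem of thermodynamic formalism it relies on is the variational principle.

## 1. Introduction

### Setting

Let $\Sigma$ be the space of one-sided infinite paths in a countable, strongly connected directed graph, and let $T$ be the shift. Mixing is not assumed. Fix $\theta\in(0,1)$ and put
$$d(x,y)=\theta^{\min\{i\,:\,x_i\ne y_i\}},\qquad \|g\|=\sup|g|+\operatorname{Lip}(g).$$
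This norm is complete and submultiplicative. We write $\mu(g)=\int g\,d\mu$ and $S_ng=\sum_{j=0}^{n-1}g\circ T^j$.

A *potential* is a function $f:\Sigma\to\mathbb R$ that is bounded above and weakly Hölder. The latter means that, for some constant $[f]$, we have $|f(x)-f(y)|\le [f]\,d(x,y)$ whenever $x_0x_1=y_0y_1$.

Given a state $a$, let $Z_n(f)$ be the sum of $e^{S_nf(x)}$ over all $x$ with $T^nx=x$ and $x_0=a$. Let $Z_n^*(f)$ be the part of this sum in which $x_1,\dots,x_{n-1}\neq a$. Put
$$P(f)=\limsup_n\tfrac1n\log Z_n(f),\qquad P_a^*(f)=\limsup_n\tfrac1n\log Z_n^*(f).$$
The *variational principle* [S1, IJT, BS] says that the Gurevich pressure $P(f)$ satisfies
$$P(f)=\sup\{h_\mu(T)+\mu(f)\}.\tag{VP}$$
The supremum is over invariant probability measures with $\mu(f)>-\infty$, or equivalently over the ergodic ones among them.

A potential $\phi$ is *strongly positively recurrent* (SPR) if $P_a^*(\phi)<P(\phi)<\infty$ for some state $a$. The appendix checks this standard form of the condition against the definition used in [RS].

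Let $\mathcal M$ be the set of invariant probability measures with $\mu(\phi)>-\infty$. The *defect* of $\mu\in\mathcal M$ is
$$D(\mu)=P(\phi)-h_\mu(T)-\mu(\phi)\ge0 .$$
An *equilibrium measure* is a measure of defect zero.

**Theorem A.** *Let $\phi$ be an SPR potential with an equilibrium measure $m$. There are $C_0,c_0>0$ such that the following holds for every Lipschitz $\psi\not\equiv0$. The limit $\sigma^2(\psi)=\lim_n\frac1n\operatorname{Var}_m(S_n\psi)$ exists, and:*

*(a) For every $\mu\in\mathcal M$,*
$$|\mu(\psi)-m(\psi)|\le C_0\|\psi\|\sqrt{D(\mu)}.$$

*(b) For every $\varepsilon>0$ and every $\mu\in\mathcal M$ with $D(\mu)\le c_0\,\varepsilon^2\sigma^6(\psi)/\|\psi\|^6$,*
$$|\mu(\psi)-m(\psi)|\le(1+\varepsilon)\sqrt2\,\sigma(\psi)\sqrt{D(\mu)}.$$

*(c) If $\sigma(\psi)>0$, there are ergodic $\nu_n\in\mathcal M$ with $0<D(\nu_n)\to0$ and*
$$\frac{|\nu_n(\psi)-m(\psi)|}{\sqrt{D(\nu_n)}}\to\sqrt2\,\sigma(\psi).$$

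**Theorem B.** *Let $\phi$ be a potential of finite pressure with an equilibrium measure $m$. Suppose that $D(\mu_n)\to0$ implies $\mu_n(J)\to m(J)$ for every cylinder $J$, as is the case if (a) holds. Then $\phi$ is SPR.*

Theorem A contains the main theorems of Rühr and Sarig [RS]: part (a) is their Theorem 7.1, and parts (b) and (c) are their Theorem 6.1. Their Hölder norms $\|\psi\|_\beta$, with $e^{-\beta}\le\theta$, dominate $\|\psi\|$. They also assume finite Gurevich entropy. In that case $m$ is known to exist [S2, BS, CS], and measures outside $\mathcal M$ have infinite defect, so there is nothing to prove for them. Theorem B is their converse, Corollary 8.1.

### Previous work

Inequality (a) is called the Einsiedler–Kadyrov–Polo inequality. It first appeared, with a cube root, in Polo's thesis [Po]. Kadyrov [K] proved it for subshifts of finite type and $\phi=0$, using Pinsker's inequality and the uniform convergence of the iterates of the transfer operator. His method was extended to shifts with big images and preimages by Rühr [R], and to interval maps by Pollicott [Pl]. Versions for Ornstein's $\bar d$-metric are known for finite type shifts [CK] and for shifts with big images and preimages [M]. Inducing has been used to obtain inequalities of this kind for heavy-tailed potentials [ITT] and for renewal-type potentials on $S$-gap shifts [HKMM]. Theorem B for $\phi=0$ follows from work of Ruette [Ru].

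On a general SPR shift the uniform convergence fails. To my knowledge, the only previous proof in this generality is that of [RS]. It starts from the generalized Ruelle–Perron–Frobenius theorem and the Cyr–Sarig Banach space on which the transfer operator has a spectral gap [CS]. It then uses:

- analytic perturbation theory, uniformly in $\psi$, in one and in two parameters;
- third-order estimates for the Legendre transform of the pressure;
- a modification of $\psi$ that bounds its variance from below;
- an edge-removal argument, for the converse.

### What is new

The contribution of this paper is the proof, which uses none of these ingredients. We work on a single cylinder $[a]$. There we write down an explicit positive function that is an eigenfunction, up to an error $O(|t|^3)$, of the first-return operator of a normalization of $\phi+t\psi$. Positivity then gives $P(\phi+t\psi)$ to second order, and each part of Theorem A follows by choosing $t$.

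No prior information about $m$ is needed beyond $D(m)=0$. The equilibrium measures of $\phi+t\psi$ never appear, and periodic shifts need no separate argument.

The individual tools are classical, and we prove all that we need of them. Studying SPR through first returns goes back to Vere-Jones and, for potentials, to Sarig [S2]. Lemma 1 is a Collatz–Wielandt bound. Lemma 2 is a coupling argument in a modified metric, in the spirit of [St, KLS], and Lemma 3 is the well-known existence of an eigenfunction on a full shift. Lemma 4 is Gordin's decomposition [G], and applying it twice is the perturbed test function method of homogenization theory. Deducing the inequality from the pressure function is the idea of [RS]. We use only the easy half of that duality, as in [BG].

## 2. Three lemmas on loops

Fix a state $a$, and let $A=\{x:x_0=a\}$. A *loop* is a word $w$ that begins with $a$, contains no other $a$, and is such that $wa$ is admissible. Sums over $w$ always run over loops. For $x,y\in A$ we have $wx\in A$ and $d(wx,wy)\le\theta\, d(x,y)$.

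For a potential $f$, a function $g$ on $A$, and $x\in A$, put
$$f_w(x)=S_{|w|}f(wx),\qquad L_fg(x)=\sum_w e^{f_w(x)}g(wx).$$

Let $b=[f]/(1-\theta)$. For any word $z$ such that $za$ is admissible, summing a geometric series gives
$$|S_{|z|}f(zx)-S_{|z|}f(zy)|\le b\,d(x,y)\qquad(x,y\in A).\tag{1}$$
Concatenating periodic words gives $Z_{kn}(f)\ge(e^{-b}Z_n(f))^k$. Hence every $Z_n(f)$ is finite if $P(f)<\infty$. Every periodic word starting at $a$ is uniquely a concatenation of loops, so (1) also gives, for $x\in A$ and $s\in\mathbb R$,
$$e^{-b}\sum_{n\ge1}e^{-sn}Z_n(f)\le\sum_{k\ge1}L_{f-s}^k1(x)\le e^{b}\sum_{n\ge1}e^{-sn}Z_n(f).\tag{2}$$
These series converge for $s>P(f)$ and diverge for $s<P(f)$.

**Lemma 1.** *Let $g>0$ be a function on $A$ with $\log g$ bounded, and let $\varepsilon\ge0$. If $L_fg\le e^{\varepsilon}g$, then $P(f)\le\varepsilon$. If $L_fg\ge e^{-\varepsilon}g$, then $P(f)\ge-\varepsilon$.*

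*Proof.* Replacing $1$ by $g$ in (2) does not affect convergence. Loops have length at least one. So in the first case $L_{f-s}g\le e^{\varepsilon-s}g$ for every $s>\varepsilon$, and the series converges. In the second case $L_{f+\varepsilon}g\ge g$, and the series diverges at $s=-\varepsilon$. ∎

A *$B$-average* is an operator on functions on $A$ of the form
$$Qg(x)=\sum_wp_w(x)g(wx),\qquad p_w>0,\quad\sum_wp_w=1,\quad\operatorname{Lip}(\log p_w)\le B.$$

**Lemma 2.** *There are $C>0$ and $\rho<1$, depending only on $B$ and $\theta$, with the following property. For any $B$-averages $Q_1,Q_2,\dots$ and any Lipschitz $g$ on $A$, there is a number $\ell\in[\inf g,\sup g]$ such that*
$$\|Q_n\cdots Q_1g-\ell\|\le C\rho^n\|g\|\qquad(n\ge0).$$

*Proof.* Let $\kappa=(B+1)/(1-\theta)$, so that $B+\kappa\theta=\kappa-1$. The seminorm
$$|g|_*=\sup_{x\ne y}\frac{|g(x)-g(y)|}{1-e^{-\kappa d(x,y)}}$$
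is equivalent to $\operatorname{Lip}(g)$, and $\sup g-\inf g\le|g|_*$.

Let $Q$ be a $B$-average and let $|g|_*\le1$. Fix $x\neq y$ in $A$, and put $r=d(x,y)$ and $q_w=e^{-Br}p_w(x)$. Then $q_w\le\min\{p_w(x),p_w(y)\}$, and
$$Qg(x)-Qg(y)=\sum_wq_w\big(g(wx)-g(wy)\big)+\sum_w(p_w(x)-q_w)g(wx)-\sum_w(p_w(y)-q_w)g(wy).$$
Each of the last two sums has nonnegative weights of total mass $1-e^{-Br}$. Therefore
$$Qg(x)-Qg(y)\le e^{-Br}(1-e^{-\kappa\theta r})+(1-e^{-Br})=1-e^{-(\kappa-1)r}.$$
The ratio $(1-e^{-(\kappa-1)r})/(1-e^{-\kappa r})$ is continuous and less than $1$ on $(0,1]$, and it tends to $1-1/\kappa$ as $r\to0$. So it is bounded by some $\rho<1$. This proves $|Qg|_*\le\rho|g|_*$ for all Lipschitz $g$.

Thus $g_n=Q_n\cdots Q_1g$ satisfies $|g_n|_*\le\rho^n|g|_*$. The intervals $[\inf g_n,\sup g_n]$ are nested, and we take $\ell$ to be their common point. ∎

**Lemma 3.** *If $\sum_w\sup e^{f_w}<\infty$, then $L_fh=\lambda h$ for some $\lambda>0$ and some $h>0$ with $\log h$ Lipschitz.*

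*Proof.* Let $h_n=L_f^n1$ and $b'=b/(1-\theta)$. If $\log h_{n-1}$ is $b'$-Lipschitz, then so is the logarithm of each term $e^{f_w(x)}h_{n-1}(wx)$, because $b+\theta b'=b'$. The same then holds for the logarithm of their sum $h_n$. By induction, every $\log h_n$ is $b'$-Lipschitz.

Hence $Q_ng=L_f(h_{n-1}g)/h_n$ is a $2b'$-average. It maps $h_n/h_{n-1}$ to $h_{n+1}/h_n$. By Lemma 2, $h_{n+1}/h_n=\lambda+O(\rho^n)$ uniformly, for some $\lambda\ge\inf h_1>0$. So $\log(\lambda^{-n}h_n)$ converges uniformly to a $b'$-Lipschitz function $\log h$, and $L_fh=\lambda h$. ∎

For measures of maximal entropy, Lemmas 2 and 3 can be skipped. There $h=1$ and the weights are constant, so $\operatorname{Lip}(Qg)\le\theta\operatorname{Lip}(g)$.

## 3. The pressure to second order

In Sections 3–5, $\phi$ is SPR at the state $a$. Subtracting a constant, we assume $P(\phi)=0$. Constants, including those in $O(\cdot)$, depend only on $\Sigma,\phi,\theta,a$. The letter $C$ may change from line to line.

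### Random loops

Since $P_a^*(\phi)<0$ and every $Z_n^*(\phi)$ is finite, (1) gives a $\delta>0$ with
$$\sum_we^{2\delta|w|}\sup e^{\phi_w}<\infty.$$
Take $\lambda$ and $h$ from Lemma 3 with $f=\phi$. By this bound, $L_{\phi+s}h/h\to\lambda$ uniformly as $s\to0$.

We claim that $\lambda=1$. If $\lambda<1$, then $L_{\phi+s}h\le h$ for some $s>0$, and Lemma 1 gives $s=P(\phi+s)\le0$. If $\lambda>1$, then $L_{\phi-s}h\ge h$ for some $s>0$, and Lemma 1 gives $-s\ge0$. Both are absurd.

It follows that the weights
$$p_w(x)=e^{\phi_w(x)}\,\frac{h(wx)}{h(x)}$$
define a $B$-average $Q$, for some $B$. Since $\operatorname{Lip}(p_w)\le B\sup p_w$,
$$\sum_we^{2\delta|w|}\|p_w\|<\infty.\tag{3}$$
For Lipschitz $g$ on $A$, let $\pi(g)$ be the constant $\lim_nQ^ng$ given by Lemma 2. The functional $\pi$ is linear, $\pi(Qg)=\pi(g)$, and $\inf g\le\pi(g)\le\sup g$.

A *loop function* is a family $F=(F_w)$ of functions on $A$, indexed by loops. Algebraic operations on loop functions are performed termwise. The mean of $F$ is the following function on $A$:
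$$\mathsf EF=\sum_wp_wF_w .$$
We use three kinds of loop functions. For $\psi$ defined on $\Sigma$ and $u$ defined on $A$, put
$$\tau_w=|w|,\qquad \bar\psi=(\psi_w),\qquad(\partial u)_w(x)=u(wx)-u(x).$$

**Lemma 4.** *Suppose that $\|F_w\|\le N|w|^2$ for all $w$, and put $\langle F\rangle=\pi(\mathsf EF)/\pi(\mathsf E\tau)$. Then $|\langle F\rangle|\le CN$, and there is $u$ with $\|u\|\le CN$ and*
$$\mathsf E\big(F-\langle F\rangle\tau+\partial u\big)=0.$$

*Proof.* By (3), $\|\mathsf EF\|\le CN$ and $\|\mathsf E\tau\|\le C$. Also $\pi(\mathsf E\tau)\ge1$, so $|\langle F\rangle|\le CN$. The function $g=\mathsf E(F-\langle F\rangle\tau)$ has $\|g\|\le CN$ and $\pi(g)=0$. By Lemma 2, the series $u=\sum_{n\ge0}Q^ng$ converges and $\|u\|\le CN$. Finally, $\mathsf E\,\partial u=Qu-u=-g$. ∎

### The approximate eigenfunction

Fix $\psi$ with $\|\psi\|\le1$, so that $\|\psi_w\|\le|w|$. We apply Lemma 4 twice. Applied to $\bar\psi$, it gives
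$$c=\langle\bar\psi\rangle,\qquad\xi=\bar\psi-c\tau+\partial u_1,\qquad\mathsf E\xi=0,$$
with $\|\xi_w\|\le C|w|$. Applied to $\xi^2$, it gives
$$v=\langle\xi^2\rangle\ge0,\qquad\eta=-v\tau+\partial u_2,\qquad\mathsf E(\xi^2+\eta)=0,$$
with $\|\eta_w\|\le C|w|$. Moreover $|c|$, $v$, $\|u_1\|$ and $\|u_2\|$ are at most $C$.

**Proposition 5.** *There is $K>0$, independent of $\psi$, such that for all real $t$,*
$$\Big|P(\phi+t\psi)-ct-\tfrac12vt^2\Big|\le K|t|^3.$$

*Proof.* Put
$$f=\phi+t\psi-ct-\tfrac12vt^2,\qquad g=h\exp\big(tu_1+\tfrac12t^2u_2\big).$$
Directly from the definitions,
$$\frac{L_fg}{g}=\mathsf E\exp\big(t\xi+\tfrac12t^2\eta\big).$$
We have $|\xi|,|\eta|\le C\tau$. So there is a constant $t_0>0$ such that, for $|t|\le t_0$, the exponent is at most $\delta\tau$ in absolute value, and Taylor's formula gives
$$\exp\big(t\xi+\tfrac12t^2\eta\big)=1+t\xi+\tfrac12t^2(\xi^2+\eta)+O\big(|t|^3\tau^3e^{\delta\tau}\big).$$
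Apply $\mathsf E$. The linear and quadratic terms vanish, and (3) bounds the remainder. Hence $L_fg/g=1+O(|t|^3)$ uniformly on $A$.

After decreasing $t_0$, Lemma 1 gives $|P(f)|\le C|t|^3$. This is the claim for $|t|\le t_0$. For $|t|>t_0$ it suffices to enlarge $K$, because $|P(\phi+t\psi)|\le|t|$ and $|c|,v\le C$. ∎

## 4. Proof of Theorem A

By homogeneity we may assume $\|\psi\|=1$. For $\mu\in\mathcal M$, (VP) gives $t\mu(\psi)-D(\mu)\le P(\phi+t\psi)$. Write $\Delta=\mu(\psi)-c$ and $D=D(\mu)$. By Proposition 5,
$$t\Delta-D\le\tfrac12vt^2+K|t|^3\qquad(t\in\mathbb R).\tag{4}$$
Using both signs of $t$, we get
$$|\Delta|\le\frac Dt+\frac{vt}2+Kt^2\qquad(t>0).\tag{5}$$
If $D=0$, letting $t\to0$ gives $\Delta=0$. In particular,
$$m(\psi)=c=\langle\bar\psi\rangle.\tag{6}$$
So $\Delta=\mu(\psi)-m(\psi)$, and in (a) and (b) we may assume $D>0$.

**Part (a).** If $D\le1$, take $t=\sqrt D$ in (5) to get $|\Delta|\le(1+\frac v2+K)\sqrt D$, and recall that $v\le C$. If $D>1$, then $|\Delta|\le2\le2\sqrt D$. This completes the proof of (a).

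For (b) and (c) we use that $\sigma^2(\psi)$ exists and equals $v$. This is proved in Section 5.

**Part (b).** Take $c_0=1/(2K^2)$. The hypothesis reads $2K^2D\le\varepsilon^2v^3$, so $v>0$. With $t=\sqrt{2D/v}$, inequality (5) becomes
$$|\Delta|\le\sqrt{2vD}+\frac{2KD}{v}\le(1+\varepsilon)\sqrt{2vD}.$$

**Part (c).** For $0<t\le1$, use (VP) to choose an ergodic $\nu_t\in\mathcal M$ whose values of $\Delta$ and $D$ satisfy
$$t\Delta-D\ge P(\phi+t\psi)-t^3\ge\tfrac12vt^2-(K+1)t^3.\tag{7}$$
Subtract this from (4) at $t+s$, where $|s|\le t$. We get
$$s(\Delta-vt)\le\tfrac12vs^2+(9K+1)t^3.$$
Taking $s=\pm t^{3/2}$ gives $\Delta=vt+O(t^{3/2})$. By (4) and (7),
$$D=t\Delta-\tfrac12vt^2+O(t^3)=\tfrac12vt^2+O(t^{5/2}).$$
Since $v>0$, we have $0<D\to0$ and $\Delta/\sqrt D\to\sqrt{2v}$ as $t\to0$. ∎

*Remark.* The choice $1/t=\sqrt{v/(2D)}+(K/D)^{1/3}$ in (5) gives a bound that has the sharp leading term and holds for every $\mu\in\mathcal M$:
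$$|\mu(\psi)-m(\psi)|\le\sqrt2\,\sigma(\psi)\sqrt{D(\mu)}+2K^{1/3}\|\psi\|\,D(\mu)^{2/3}.$$

## 5. The number $v$ is the asymptotic variance

We first read off the structure of $m$ from (6), which by linearity holds for every Lipschitz function on $\Sigma$. Apply it to a Lipschitz function $g$ on $A$, extended by zero. Then $\mathsf E\bar g=Qg$, so $\int_Ag\,dm=\pi(g)/\pi(\mathsf E\tau)$. Consequently, for $F$ as in Lemma 4,
$$\int_AQg\,dm=\int_Ag\,dm,\qquad\int_A\mathsf EF\,dm=\langle F\rangle.\tag{8}$$
For a cylinder $J\subset A$ we have $Q1_{wJ}=p_w1_J$. Hence
$$m(wJ)=\int_Jp_w\,dm,\tag{9}$$
and this identity extends to all Borel sets $J\subset A$.

Let $(x_j)_{j\in\mathbb Z}$ be the stationary process for which each $X_j=(x_j,x_{j+1},\dots)$ has law $m$. Write $\mathbb E$ for expectation with respect to this process. Call $j$ a *visit* if $x_j=a$.

The probability that there are consecutive visits $i\le0<j$ with $x_i\cdots x_{j-1}=w$ is $|w|\,m(wA)$. By (8) and (9), these probabilities sum to $\langle\tau\rangle=1$. So, by stationarity, the path is almost surely a bi-infinite concatenation of loops. Let $n-R_n$ be the last visit at or before time $n$. By (3) and (9),
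$$\mathbb ER_n^2\le\sum_w|w|^3m(wA)<\infty.$$

If $j$ is a visit, let $w$ be the loop immediately before it, and put $Y_j=\xi_w(X_j)$. Otherwise put $Y_j=0$. By (9), given that $X_j=x\in A$, this loop is $w$ with probability $p_w(x)$. Since $\mathsf E\xi=0$, we get
$$\mathbb E(Y_j\mid X_j)=0,\qquad\mathbb EY_j^2=\int_A\mathsf E(\xi^2)\,dm=v.$$
If $j$ is a visit and $k>j$, then $Y_k$ is determined by $X_j$. Therefore $\mathbb E(Y_jY_k)=0$, and
$$\|Y_1+\dots+Y_n\|_{L^2}=\sqrt{nv}.$$

For consecutive visits $i<j$, the definition of $\xi$ says that
$$Y_j=\sum_{i\le k<j}\big(\psi(X_k)-c\big)+u_1(X_i)-u_1(X_j).$$
Sum over the visits $j\in\{1,\dots,n\}$. The terms $u_1$ telescope, and $|\psi-c|\le2$, so
$$\Big|S_n\psi(X_0)-nc-\sum_{j=1}^nY_j\Big|\le2R_0+2R_n+2\sup|u_1|.$$
The right side is bounded in $L^2$, uniformly in $n$. As $c=m(\psi)$, it follows that $\sqrt{\operatorname{Var}_m(S_n\psi)}=\sqrt{nv}+O(1)$. Hence $\sigma^2(\psi)=v$. ∎

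## 6. Proof of Theorem B

Choose the state $a$ so that $m(A)>0$, and suppose that $P_a^*(\phi)=P(\phi)$. We perturb $\phi$ by an indicator function, a familiar device in this theory (compare [CS]). A loop visits $a$ exactly once, so
$$Z_n(\phi)\ge Z_n(\phi-1_A)\ge e^{-1}Z_n^*(\phi).$$
Thus $P(\phi-1_A)=P(\phi)$. By (VP) for $\phi-1_A$, there are $\mu_n\in\mathcal M$ with $D(\mu_n)+\mu_n(A)\to0$. Both terms are nonnegative, so $D(\mu_n)\to0$ while $\mu_n(A)\to0\neq m(A)$. This contradicts the hypothesis. ∎

This argument uses only (VP). So it also applies to functions $\phi$ that merely have summable variations, as in [RS, Corollary 8.1]; for (VP) in that generality see [IJT].

## Appendix: the definition of SPR

For mixing shifts, [RS] use Sarig's discriminant [S2]. Let $\bar P(f)$ be the Gurevich pressure of the induced potential on the full shift whose letters are the loops at $a$. A potential $\phi$ of finite pressure has *positive discriminant* at $a$ if $0<\bar P(\phi+r)<\infty$ for some real $r$. We check that this is equivalent to $P_a^*(\phi)<P(\phi)$.

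By (1), $\bar P(f)=\lim_k\frac1k\log L_f^k1(x)$. This equals $\log\lambda$ if the hypothesis of Lemma 3 holds, and $+\infty$ otherwise.

Suppose that $f=\phi+r$ has $0<\bar P(f)<\infty$. Then $\sum_w\sup e^{f_w}<\infty$, so $P_a^*(f)\le0$. Also $L_{f-s}h/h\to\lambda>1$ uniformly as $s\downarrow0$, so Lemma 1 gives $P(f)\ge s$ for some $s>0$. Hence $P_a^*(\phi)<P(\phi)$.

Conversely, suppose that $P_a^*(\phi)<P(\phi)=0$. The beginning of Section 3 gives $e^\delta h\le L_{\phi+\delta}h\le Ch$. Hence $0<\bar P(\phi+\delta)<\infty$.

For a shift of period $q>1$, [RS] impose the discriminant condition on $T^q$ restricted to a cyclic component, whose states are words of length $q$. Recode $\Sigma$ by overlapping $q$-blocks. Such a word then becomes a state. Returns to it occur only at multiples of $q$, so the induced system and the induced potential are the same as for $T^q$. Their definition is therefore ours, applied to the recoded shift. The recoding is a bi-Lipschitz conjugacy, so it affects only the constants in Theorem A.

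## References

[BG] S. Bobkov, F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999), 1–28.

[BS] J. Buzzi, O. Sarig, *Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps*, Ergodic Theory Dynam. Systems 23 (2003), 1383–1400.

[CK] V. Climenhaga, T. Kumari, *Effective uniqueness of the measure of maximal entropy in Ornstein's $\bar d$-metric*, arXiv:2608.21703.

[CS] V. Cyr, O. Sarig, *Spectral gap and transience for Ruelle operators on countable Markov shifts*, Comm. Math. Phys. 292 (2009), 637–666.

[G] M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969), 739–741.

[HKMM] F. Haydarov, S. Kadyrov, M. Makhmudov, K. Mamayusupov, *Effective intrinsic ergodicity for renewal-type potentials on S-gap shifts*, arXiv:2606.17031.

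[IJT] G. Iommi, T. Jordan, M. Todd, *Recurrence and transience for suspension flows*, Israel J. Math. 209 (2015), 547–592.

[ITT] G. Iommi, D. Terhesiu, M. Todd, *Hölder continuity of measures for heavy tail potentials*, arXiv:2308.14485.

[K] S. Kadyrov, *Effective uniqueness of Parry measure and exceptional sets in ergodic theory*, Monatsh. Math. 178 (2015), 237–249.

[KLS] B. Kloeckner, A. Lopes, M. Stadlbauer, *Contraction in the Wasserstein metric for some Markov chains, and applications to the dynamics of expanding maps*, arXiv:1412.0848.

[M] M. Maxmud, *Effective intrinsic ergodicity and the transport-entropy inequality: a relation and applications*, arXiv:2610.26588.

[Pl] M. Pollicott, *Effective intrinsic ergodicity for expanding interval maps*, arXiv:2606.12081.

[Po] F. Polo, *Equidistribution in chaotic dynamical systems*, Ph.D. thesis, The Ohio State University, 2011.

[R] R. Rühr, *Pressure inequalities for Gibbs measures of countable Markov shifts*, Dyn. Syst. 36 (2021); arXiv:2012.13226.

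[RS] R. Rühr, O. Sarig, *Effective intrinsic ergodicity for countable state Markov shifts*, Israel J. Math. 251 (2022), 679–735; arXiv:2112.01186.

[Ru] S. Ruette, *On the Vere-Jones classification and existence of maximal measures for countable topological Markov chains*, Pacific J. Math. 209 (2003).

[S1] O. Sarig, *Thermodynamic formalism for countable Markov shifts*, Ergodic Theory Dynam. Systems 19 (1999), 1565–1593.

[S2] O. Sarig, *Phase transitions for countable Markov shifts*, Comm. Math. Phys. 217 (2001), 555–577.

[St] M. Stadlbauer, *Coupling methods for random topological Markov chains*, arXiv:1312.6033.
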